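\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[Guided modes in planar photonic crystals]{An elementary approach to guided modes in planar photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Helmholtz spectral problem for a two-dimensional periodic medium with a line defect, at fixed quasi-momentum along the defect. Brown, Hoang, Plum and Wood showed that a weak defect of one sign creates an eigenvalue in a given spectral gap, and that no defect creates infinitely many. We give short proofs of both theorems, based on one identity between quadratic forms. The first is obtained under a weaker smallness condition. For the second we obtain a bound which is uniform in the quasi-momentum and needs no periodicity across the defect.
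\end{abstract}

\maketitle

\section{Introduction}

A periodic dielectric medium may block light in certain ranges of frequencies, its spectral gaps. A defect running along a line can then carry waves at these frequencies, and so acts as a waveguide. For one polarisation in two dimensions, the relevant operator is
$$-\eps^{-1}\Delta,\qquad \eps=\eps_0+\eps_1,$$
where $\eps_0$ describes the crystal and $\eps_1$ the defect. Once the quasi-momentum $k_x$ along the defect is fixed, guided modes correspond to eigenvalues of an operator on a strip.

Early rigorous work on this model includes \cite{AS,KO}. Brown, Hoang, Plum and Wood proved that an arbitrarily weak defect of one sign produces an eigenvalue in a prescribed gap \cite[Theorem 1]{BHPW}. They also proved that, for a defect of any size and sign, the eigenvalues in a gap do not accumulate at its ends \cite[Theorem 3]{BHPW}. Both proofs expand the unperturbed resolvent in Bloch functions depending analytically on a parameter. The first then follows an eigenvalue of a Birman--Schwinger operator across the gap. The second excludes constant band functions, continues the resolvent to a branched cover near the band edge, and applies meromorphic Fredholm theory.

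Our purpose is to prove both theorems without these tools. We attach a quadratic form to the gap and observe that the defect changes it by an explicit integral over one cell. A single trial function makes the form negative, which gives existence. An estimate obtained from Fourier series controls the same integral on a subspace of finite codimension, which gives finiteness. Apart from the spectral theorem, we quote two classical facts, both also used in \cite{BHPW}: the existence of a Bloch function at a band edge, and unique continuation. The finiteness proof needs neither of them.

Let us place these arguments in the literature. Our existence proof adapts the method of Parzygnat, Lee, Avniel and Johnson \cite{PLAJ}, who treated Schr\"odinger operators by testing the square of the shifted operator on a slowly modulated Bloch function; see also \cite{KO,YL}. What we add there is the identity for a change of weight, which recovers the constant of \cite{BHPW}. Finiteness in one dimension goes back to Rofe-Beketov \cite{RB}; see also \cite{GS}. For line defects, the closest later results known to us are \cite{BHPW14}, in three dimensions, and \cite{BHPRW}, for weak defects and the other polarisation. These papers also count eigenvalues by passing to a subspace of finite codimension, but they rely on the Bloch expansion, a sign condition on the defect and non-degenerate band edges. Our counting step is Glazman's lemma \cite{Gl}, and the use of an exponential weight whose rate avoids the transverse frequencies is familiar from \cite{AN,Th}. We are not aware of an earlier proof combining them in this way, or of an earlier statement of the uniform bound in Theorem \ref{finite}.

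Section \ref{setting} defines the operators. Section \ref{prelim} states the two classical facts and derives the identity. We prove existence in section \ref{existence} and finiteness in section \ref{finiteness}.

\section{The problem on the strip}\label{setting}

Let $\Omega=(0,1)\times\R$ and $Q=(0,1)^2$. Let $\eps_0$ and $\eps=\eps_0+\eps_1$ be positive measurable functions on $\Omega$, both bounded and bounded away from zero. We assume that $\eps_0(x,y+1)=\eps_0(x,y)$ and that $\eps_1=0$ outside $Q$. The norm of $L^2(\Omega)$ is written $\norm{\cdot}$. The space $L^2_\eps(\Omega)$ has inner product $\langle u,v\rangle_\eps=\int_\Omega\eps u\overline v$ and norm $\norm{\cdot}_\eps$, and likewise for $\eps_0$.

Fix $k_x\in[-\pi,\pi]$, and let $\cD$ consist of those $u\in H^2(\Omega)$ for which
\begin{equation}\label{qp}
u(1,y)=e^{ik_x}u(0,y),\qquad \partial_xu(1,y)=e^{ik_x}\partial_xu(0,y).
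\end{equation}
On this common domain,
$$L_0=-\eps_0^{-1}\Delta\quad\hbox{and}\quad L=-\eps^{-1}\Delta$$
are non-negative self-adjoint operators in $L^2_{\eps_0}(\Omega)$ and $L^2_\eps(\Omega)$, respectively. They are the Floquet fibres of the operators in the plane, denoted by $L_0(k_x)$ and $L(k_x)$ in \cite{BHPW}. We write $E(\cdot)$ for the spectral projections of $L$, and $\nu_u=\norm{E(\cdot)u}_\eps^2$ for the spectral measure of $u$.

Throughout, $\mu_0<\mu_1$ are real numbers with
\begin{equation}\label{gap}
(\mu_0,\mu_1)\cap\sigma(L_0)=\emptyset.
\end{equation}
We call $(\mu_0,\mu_1)$ a gap if, in addition, both endpoints belong to $\sigma(L_0)$.

\section{Bloch functions and the form of a gap}\label{prelim}

The following standard results are needed for the existence proof.

\smallskip
\emph{Bloch's theorem} (see \cite[Chapter 4]{Ku}, \cite[Section XIII.16]{RS}). The set $\sigma(L_0)$ is a locally finite union of closed intervals, the bands. For every $\mu\in\sigma(L_0)$ there are $k\in\R$ and a function $\psi\not\equiv0$, of class $H^2$ on bounded parts of $\Omega$ and satisfying \eqref{qp}, such that
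$$-\Delta\psi=\mu\eps_0\psi,\qquad \psi(x,y+1)=e^{ik}\psi(x,y).$$
We call $\psi$ a Bloch function at $\mu$.

\smallskip
\emph{Unique continuation} (see \cite{dFG,JK}). If $V\in L^\infty(\Omega)$ is real and a solution $\psi\in H^2_{\rm loc}(\Omega)$ of $-\Delta\psi=V\psi$ vanishes on a set of positive measure, then $\psi\equiv0$. In particular, a Bloch function is non-zero almost everywhere.

\smallskip
To detect spectrum in $(\mu_0,\mu_1)$ we use the form underlying the Kato--Temple eigenvalue bounds \cite{Ka}. For $u\in\cD$, put
\begin{equation}\label{form}
q(u)=\langle (L-\mu_0)u,(L-\mu_1)u\rangle_\eps=\int_\R(t-\mu_0)(t-\mu_1)\,d\nu_u(t).
\end{equation}
Define $q_0$ in the same way from $L_0$ and $\eps_0$.

\begin{lemma}\label{identity}
For all $u\in\cD$ we have $q_0(u)\geq0$ and
\begin{equation}\label{id}
q(u)=q_0(u)+\int_Q\eps_1\left(\mu_0\mu_1|u|^2-\frac{|\Delta u|^2}{\eps_0\eps}\right).
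\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gap}, $(t-\mu_0)(t-\mu_1)\geq0$ on $\sigma(L_0)$, so $q_0\geq0$. Multiplying out the inner product gives
$$q(u)=\int_\Omega\left(\eps^{-1}|\Delta u|^2-(\mu_0+\mu_1)|\nabla u|^2+\mu_0\mu_1\eps|u|^2\right).$$
Subtract the corresponding formula for $q_0$ and use $\eps^{-1}-\eps_0^{-1}=-\eps_1/(\eps_0\eps)$.
\end{proof}

\section{Existence of spectrum in the gap}\label{existence}

We evaluate \eqref{id} on a Bloch function which is cut off far from the defect.

\begin{theorem}\label{exist}
Let $(\mu_0,\mu_1)$ be a gap of $L_0$ with $\mu_0>0$. Suppose that $\eps_1$ is non-negative, is positive on a set of positive measure, and satisfies
\begin{equation}\label{small}
\eps_1<\frac{\mu_1-\mu_0}{\mu_0}\,\eps_0\quad\hbox{almost everywhere.}
\end{equation}
Then $L$ has an eigenvalue in $(\mu_0,\mu_1)$.
\end{theorem}

\begin{proof}
Let $\psi$ be a Bloch function at $\mu_1$. Fix a real function $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $R\geq1$ put $\chi(y)=\zeta(y/R)$ and $u=\chi\psi\in\cD$. Then
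$$f:=\eps_0(L_0-\mu_1)u=-2\chi'\partial_y\psi-\chi''\psi.$$
The number $\int_\Omega u\overline f=\langle u,(L_0-\mu_1)u\rangle_{\eps_0}$ is real. Taking the real part of the integrand and integrating by parts in $y$, we find
$$\int_\Omega u\overline f=-\int_\Omega\left(\chi\chi'\,\partial_y|\psi|^2+\chi\chi''|\psi|^2\right)=\int_\Omega(\chi')^2|\psi|^2.$$
Writing $L_0-\mu_0=(L_0-\mu_1)+(\mu_1-\mu_0)$, we obtain
$$q_0(u)=\int_\Omega\eps_0^{-1}|f|^2+(\mu_1-\mu_0)\int_\Omega(\chi')^2|\psi|^2=O(1/R).$$
Indeed, $\chi'$ and $\chi''$ are $O(1/R)$ and vanish for $|y|\geq2R$, while $|\psi|^2$ and $|\partial_y\psi|^2$ are periodic in $y$ and integrable over $Q$.

On $Q$ we have $u=\psi$ and $\Delta u=-\mu_1\eps_0\psi$. Hence \eqref{id} gives
\begin{equation}\label{limit}
\lim_{R\to\infty}q(u)=-\mu_1\int_Q\frac{\eps_1}{\eps}\,(\mu_1\eps_0-\mu_0\eps)\,|\psi|^2.
\end{equation}
Condition \eqref{small} says precisely that $\mu_1\eps_0-\mu_0\eps>0$ almost everywhere. Since $\psi\neq0$ almost everywhere, the limit is negative. Thus $q(u)<0$ for large $R$, and by \eqref{form} the operator $L$ has spectrum in $(\mu_0,\mu_1)$. This spectrum consists of eigenvalues by Theorem \ref{finite} below, whose proof is independent of the present section.
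\end{proof}

\begin{remark}
\begin{enumerate}
\item The hypothesis $\norm{\eps_1}_\infty<(\mu_1-\mu_0)\inf\eps_0/\mu_0$ of \cite[Theorem 1]{BHPW} implies \eqref{small}, so that theorem is contained in Theorem \ref{exist}.
\item Formula \eqref{limit} holds for $\eps_1$ of any sign and size. An eigenvalue therefore exists whenever the integral in \eqref{limit} is positive.
\item For a Bloch function at $\mu_0$, the same computation gives \eqref{limit} with $\mu_0$ and $\mu_1$ interchanged. This yields an eigenvalue for every non-trivial $\eps_1\leq0$ with $\mu_1|\eps_1|<(\mu_1-\mu_0)\eps_0$ almost everywhere.
\end{enumerate}
\end{remark}

\section{Finiteness of the spectrum in the gap}\label{finiteness}

From here on, $\eps_1$ may have any sign and size.

\subsection{An estimate on the defect cell}

For an ordinary differential equation, a solution with zero Cauchy data is controlled locally by the right-hand side. On the strip, it is enough to impose zero Cauchy data on finitely many Fourier modes.

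\begin{lemma}\label{local}
Let $M\geq0$ and $b=M+1+2\pi$. There is a subspace $X\subset\cD$ of codimension at most $N=2(1+b/\pi)$ such that
$$\norm{u}_{L^2(Q)}\leq e^{b}\norm{\Delta u+Vu}$$
for all $u\in X$ and all $V\in L^\infty(\Omega)$ with $\norm{V}_\infty\leq M$.
\end{lemma}

\begin{proof}
For $u\in\cD$ and $n\in\Z$, put
$$v_n(y)=\int_0^1u(x,y)e^{-i(k_x+2\pi n)x}\,dx,\qquad \kappa_n=|k_x+2\pi n|.$$
Then $v_n\in H^2(\R)$, and by \eqref{qp} the corresponding coefficient of $\Delta u$ is $g_n=v_n''-\kappa_n^2v_n$. The $\kappa_n$ lie in at most two residue classes modulo $2\pi$, so we can choose $a\in[M+1,b]$ with $|a-\kappa_n|\geq1$ for all $n$. Let
$$X=\{u\in\cD:\ v_n(0)=v_n'(0)=0\hbox{ whenever }\kappa_n<a\}.$$
At most $1+a/\pi$ indices satisfy $\kappa_n<a$, so $X$ has codimension at most $N$.

Put $\rho(y)=e^{-a|y|}$. We claim that, for $u\in X$ and every $n$,
\begin{equation}\label{mode}
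a\norm{\rho v_n}_{L^2(\R)}\leq\norm{\rho g_n}_{L^2(\R)}.
\end{equation}
We drop the index $n$ and distinguish two cases.

(1) Let $\kappa\geq a+1$. Then $v=-(2\kappa)^{-1}e^{-\kappa|\cdot|}*g$. Since $\rho(y)\leq e^{a|y-t|}\rho(t)$, we have $|\rho v|\leq h*|\rho g|$, where
$$h(s)=\frac{e^{-(\kappa-a)|s|}}{2\kappa},\qquad \int_\R h=\frac1{\kappa(\kappa-a)}\leq\frac1a.$$
Young's inequality gives \eqref{mode}.

(2) Let $\kappa\leq a-1$. Then $v(0)=v'(0)=0$, and variation of constants gives $(\rho v)(y)=\int_0^yh(y-t)(\rho g)(t)\,dt$ for $y>0$, where now
$$h(s)=e^{-as}\,\frac{\sinh\kappa s}{\kappa},\qquad \int_0^\infty h=\frac1{a^2-\kappa^2}\leq\frac1a.$$
(For $\kappa=0$, read $h(s)=se^{-as}$.) Young's inequality gives \eqref{mode} on the positive half-line, and reflection gives it on the negative one.

We square \eqref{mode} and sum over $n$. By Parseval's identity and $\rho\leq1$,
$$a\norm{\rho u}\leq\norm{\rho\Delta u}\leq\norm{\Delta u+Vu}+M\norm{\rho u}.$$
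The lemma follows, because $a-M\geq1$ and $\rho\geq e^{-b}$ on $Q$.
\end{proof}

\subsection{Counting the eigenvalues}

It remains to insert this estimate into \eqref{id}.

\begin{theorem}\label{finite}
Assume \eqref{gap}, and let $K$ be such that $K^{-1}\leq\eps_0,\eps\leq K$ and $|\mu_0|,|\mu_1|\leq K$. Then the spectrum of $L$ in $(\mu_0,\mu_1)$ consists of finitely many eigenvalues. Their total multiplicity is bounded by a constant depending only on $K$.
\end{theorem}

\begin{proof}
Take $X$ and $N$ from Lemma \ref{local} with $M=K^2$. Let $u\in X$ and $\mu\in[\mu_0,\mu_1]$, and put
$$f=\Delta u+\mu\eps u=-\eps(L-\mu)u.$$
The lemma, with $V=\mu\eps$, gives $\norm{u}_{L^2(Q)}\leq e^b\norm{f}$, and hence also $\norm{\Delta u}_{L^2(Q)}\leq(1+K^2e^b)\norm{f}$. By Lemma \ref{identity}, there is therefore a constant $C>0$, depending only on $K$, such that
$$q(u)\geq-C\norm{(L-\mu)u}_\eps^2.$$
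In terms of the spectral measure, this reads
\begin{equation}\label{poly}
\int_\R p_\mu\,d\nu_u\geq0\quad(u\in X),\qquad p_\mu(t):=(t-\mu_0)(t-\mu_1)+C(t-\mu)^2.
\end{equation}

Let $I_\mu=\{t:p_\mu(t)<0\}$, an open subinterval of $(\mu_0,\mu_1)$. Every non-zero $u$ in the range of $E(I_\mu)$ lies in $\cD$ and satisfies $\int p_\mu\,d\nu_u<0$. By \eqref{poly}, this range meets $X$ only in $0$. Thus $E(I_\mu)$ has rank at most $N$.

With $\eta=(\mu_1-\mu_0)/(1+C)$, we have
$$I_{\mu_0}=(\mu_0,\mu_0+\eta),\qquad I_{\mu_1}=(\mu_1-\eta,\mu_1).$$
The rest of $(\mu_0,\mu_1)$ is compact, and $\mu\in I_\mu$ for each of its points $\mu$. So finitely many of the intervals $I_\mu$, say $J$ of them, cover $(\mu_0,\mu_1)$. Rescaling $(\mu_0,\mu_1)$ affinely to $(0,1)$ shows that $J$ can be chosen to depend only on $C$. Hence $E((\mu_0,\mu_1))$ has rank at most $JN$.
\end{proof}

\begin{remark}
\begin{enumerate}
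\item The theorem applies to every gap. Since $L\geq0$, it also covers the spectrum below the first band: take $\mu_0=-1$ and $\mu_1=\inf\sigma(L_0)$. Thus $\sigma(L)\setminus\sigma(L_0)$ does not accumulate at the end of any band, which is \cite[Theorem 3]{BHPW}.
\item The proof does not use the periodicity of $\eps_0$ in $y$. The background enters only through \eqref{gap} and the constant $K$.
\item The bound does not depend on $k_x$. In \cite[Section 2]{BHPW} it is asked whether finitely many band functions describe the guided spectrum. Theorem \ref{finite} bounds the number of branches present in a gap at any one $k_x$, uniformly in $k_x$. It does not bound how often branches enter or leave the gap as $k_x$ varies.
\end{enumerate}
\end{remark}

\end{document}
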